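\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,scale={0.72,0.74}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rme}{\mathrm{e}}

\title[A short proof of the spectral criterion for irreducibility]{A short proof of the spectral criterion\\ for irreducible central limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Central limit theorem; Combinatorial dimension; Homogeneous sum; Hypergraphs; Irreducibility; Laplace eigenvalues}
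\subjclass{60F05; 60C05; 05C50}

\begin{document}

\begin{abstract}
A sequence of homogeneous sums is irreducible if its variance cannot be captured by disjoint boxes of variables, each making a negligible contribution. Caravenna, Cottini and Peccati proved that this is the case whenever a normalized Laplace eigenvalue of fixed index, for the associated weighted hypergraphs, stays away from zero. We prove this theorem in half a page, for all orders and weights at once and without Cheeger-type inequalities. The point is to bound the contribution of a small box by a quantity that is additive in the box. Estimates for a single box also give short proofs of their two sparsity criteria.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
This note is about \emph{homogeneous sums}, that is, multilinear polynomials of a fixed degree $d\ge2$ in independent random variables. Caravenna and Cottini \cite{CC22} showed that the asymptotic normality of such sums often has an elementary explanation. One groups the variables into disjoint boxes, discards the monomials that do not lie in a single box, and applies the Lindeberg--Feller theorem to what is left. Caravenna, Cottini and Peccati \cite{CCP25} call a sequence \emph{irreducible} when no choice of boxes makes this work. Their main theorem, stated formally in Theorem~\ref{t:spectral} below, is the following.

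\begin{quote}\it
Let $\{Z_n\}$ be homogeneous sums of order $d\ge2$, and let $\mu_1^{(n)}\le\mu_2^{(n)}\le\cdots$ be the normalized Laplace eigenvalues of the associated weighted hypergraphs. If $\liminf_n\mu_k^{(n)}>0$ for some $k\ge2$, then $\{Z_n\}$ is irreducible.
\end{quote}

The proof in \cite{CCP25}, which is the only earlier one we know of, starts with graphs. It derives the easy half of the $k$-way Cheeger inequality (see \cite{LGT14}) from the min-max principle, orders the boxes by edge expansion, averages, and shows that the first $k-1$ boxes have negligible volume. For $d\ge3$ it requires a Cheeger inequality for hypergraphs, together with a count of hyperedges according to the boxes they meet. A further version of the argument gives a stronger property of graphs, called full irreducibility.

We replace all of this by an estimate for a single box. Let $s(B)$ be the fraction of the variance carried by a box $B$, and let $\pi(B)$ be its normalized volume. Parseval's identity gives
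\begin{equation}\label{e:intro}
s(B)\le(1-\mu_k)^+\,\pi(B)+\nu(B)^2,
\end{equation}
where $\nu$ is a measure of total mass at most $\sqrt{k-1}$. If $s(B)\le\delta$, one can replace $\nu(B)^2$ by $\sqrt\delta\,\nu(B)$. The right-hand side is then additive in $B$, and summing over the boxes proves the theorem. The order $d$ plays no role, because \eqref{e:intro} uses only two vertices of each hyperedge.

The criterion of \cite{CCP25} based on combinatorial dimension follows from the same summation, and their two-dimensional construction also satisfies a bound of the form \eqref{e:intro}. We include these results, so that all three main theorems of \cite{CCP25} are proved here.

\begin{remark}[Earlier work]
The notions and the qualitative criteria are due to \cite{CCP25}, and the hypergraph Laplacian follows Banerjee \cite{B21}. Expanding an indicator in eigenvectors and splitting the spectrum is a classical device, for which we claim no novelty. For $k=2$ it is the expander mixing computation of Alon and Chung \cite{AC88}. Eigenvalue bounds for partitions go back to Donath and Hoffman \cite{DH73}. The closest relatives of our inequality \eqref{e:spectral} that we know are the spectral bound on modularity (see \cite[Lemma 6.1]{MS20}) and the local-to-global correlation lemma of Barak, Raghavendra and Steurer \cite{BRS11}, for regular graphs with few large eigenvalues. None of these results is used below. Our contribution is the direct passage from one box to irreducibility, and its common use for the different criteria.
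\end{remark}

\subsection{Organization of the paper}
Section~\ref{s:setting} contains the definitions and statements. Section~\ref{s:spectral} is the complete proof of the main theorem. Sections~\ref{s:dim} and~\ref{s:grid} deal with the sparsity criteria, and are not needed for the main theorem. Table~A gives the correspondence with \cite{CCP25}.

\begin{center}\small
\begin{tabular}{llll}
\toprule
\textbf{Criterion} & \textbf{In \cite{CCP25}} & \textbf{Here} & \textbf{Proof}\\
\midrule
Spectral & Theorems 2.6, 4.8, 5.7 & Theorem~\ref{t:spectral} & Section~\ref{s:spectral}\\
Combinatorial dimension & Theorems 2.11, 2.15 & Theorem~\ref{t:dim} & Section~\ref{s:dim}\\
Construction for $d=2$ & Theorems 2.13, 7.1 & Theorem~\ref{t:grid} & Section~\ref{s:grid}\\
\bottomrule
\end{tabular}

\smallskip
\textbf{Table A}: The results of \cite{CCP25} and their counterparts.
\end{center}

\section{General setting and main results}\label{s:setting}

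\subsection{Preliminaries}
Fix $d\ge2$, and let $V_n$ be finite sets with $|V_n|\to\infty$. Let $E_n\subset V_n^d$ be \emph{symmetric} (invariant under permutations of the coordinates) and \emph{non-diagonal} (each of its elements has distinct coordinates). Let $q_n:E_n\to\R$ be symmetric, with $\|q_n\|^2:=\sum_{\mathbf v\in E_n}q_n(\mathbf v)^2>0$. Given i.i.d.\ standard Gaussian variables $\{X_v\}$, set
\[
Z_n:=\sum_{(v_1,\dots,v_d)\in E_n}q_n(v_1,\dots,v_d)\,X_{v_1}\cdots X_{v_d},
\qquad\text{so that}\quad \bbE[Z_n^2]=d!\,\|q_n\|^2 .
\]
We say that $\{Z_n\}$ \emph{satisfies a CLT} if $Z_n/\bbE[Z_n^2]^{1/2}$ converges in law to $\mathcal N(0,1)$.

Let $U=(U_1,\dots,U_d)$ be a random element of $E_n$ with $\bbP(U=\mathbf v)=q_n(\mathbf v)^2/\|q_n\|^2$. For $B\subset V_n$, put
\[
s_n(B):=\bbP(U_1,\dots,U_d\in B),\qquad \pi_n(B):=\bbP(U_1\in B).
\]
Thus $\pi_n$ is a probability measure and $s_n(B)\le\pi_n(B)$. The number $s_n(B)$ is the fraction of $\bbE[Z_n^2]$ due to the monomials with all indices in $B$. In the notation of \cite{CCP25}, it equals $\sigma_n^2(B)/(d!\,\|q_n\|^2)$. We drop the index $n$ when it is fixed.

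\subsection{Irreducibility}
A \emph{family of boxes} is a collection $\cB=\{B_1,\dots,B_m\}$ of disjoint subsets of $V_n$. We write
\[
S(\cB):=\sum_i s_n(B_i),\qquad \delta(\cB):=\max_i s_n(B_i),\qquad \rho(\cB):=\sum_i\pi_n(B_i),
\]
and note that $S(\cB)\le\rho(\cB)\le1$.

\begin{definition}\label{d:irr}
The sequence $\{Z_n\}$ is \emph{reducible} if there are families of boxes $\cB_n$ with $\delta(\cB_n)\to0$ and $S(\cB_n)\to1$. It is \emph{partially reducible} if there are families $\cB_n$ with $\delta(\cB_n)\to0$ such that $S(\cB_n)$ and $\rho(\cB_n)$ have a common positive limit. It is \emph{irreducible} if it is not reducible, and \emph{fully irreducible} if it is not partially reducible.
\end{definition}

Since $S\le\rho\le1$, full irreducibility implies irreducibility.

\begin{remark}
These are the notions of \cite[Definition 2.1 and Section 4.3]{CCP25}. There the number $m$ of boxes is also required to diverge, which is automatic because $S\le m\delta$. Partial reducibility is defined there for graphs only. It asks that the union $V_n'$ of the boxes have a positive limiting share of the volume, and that a vanishing fraction of the edges leave $V_n'$, join two different boxes, or lie in any one box. This says exactly that $\rho$ has a positive limit, $\rho-S\to0$ and $\delta\to0$.
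\end{remark}

\subsection{Main result: spectral conditions}
The weighted hypergraph associated with $Z_n$ has a hyperedge $e=\{v_1,\dots,v_d\}$, of weight $w(e)=q_n(v_1,\dots,v_d)^2$, whenever $(v_1,\dots,v_d)\in E_n$. Its adjacency matrix $A$ vanishes on the diagonal, and
\[
A(u,v):=\frac1{d-1}\sum_{e\ni u,v}w(e)\quad(u\ne v),
\qquad \deg(u):=\sum_vA(u,v)=\sum_{e\ni u}w(e).
\]
Let $D$ be the diagonal matrix of degrees. As in \cite{CCP25}, the degrees are assumed positive whenever we use the \emph{normalized Laplacian} $\cL:=I-D^{-1/2}AD^{-1/2}$. Its eigenvalues are denoted by $0=\mu_1^{(n)}\le\mu_2^{(n)}\le\cdots$. For $d=2$ and $q_n\equiv1$, this is the usual normalized Laplacian of a graph. We write $x^+=\max\{x,0\}$.

\begin{theorem}\label{t:spectral}
For every $2\le k\le|V_n|$ and every family of boxes $\cB$ in $V_n$,
\begin{equation}\label{e:spectral}
S(\cB)\le\big(1-\mu_k^{(n)}\big)^+\rho(\cB)+\sqrt{(k-1)\,\delta(\cB)} .
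\end{equation}
Consequently, if $\liminf_n\mu_k^{(n)}>0$ for some $k\ge2$, then $\{Z_n\}$ is fully irreducible, and in particular irreducible.
\end{theorem}

\begin{remark}[Sharpness]
By \eqref{e:spectral}, boxes with $\delta\to0$ asymptotically miss a fraction at least $\min\{\mu_k,1\}$ of the variance. This is attained by the Rook's graph on $[n]^2$, where $[n]=\{1,\dots,n\}$ and two points are adjacent when they share a row or a column. There $\mu_k^{(n)}=n/(2n-2)\to\frac12$ for each fixed $k\ge2$, while the $n$ rows have $S=\frac12$ and $\delta=1/(2n)$.
\end{remark}

\subsection{Further results: sparsity conditions}
In this subsection $q_n\equiv1$. The sequence $\{E_n\}$ has \emph{combinatorial dimension} $\alpha$ (see \cite{BJ04,CCP25}) if there are $c,c'>0$ such that, for all large $n$ and all $A_1,\dots,A_d\subset V_n$,
\begin{equation}\label{e:dim}
|E_n\cap(A_1\times\cdots\times A_d)|\le c\max_i|A_i|^\alpha,
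\qquad |E_n|\ge c'|V_n|^\alpha .
\end{equation}

\begin{theorem}\label{t:dim}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If $\{E_n\}$ has combinatorial dimension $\alpha\in(1,d]$, then $\{Z_n\}$ is irreducible.
\item[(b)] For every $\alpha\in(1,d)$ there is a sequence $\{E_n\}$ of combinatorial dimension $\alpha$ such that $\{Z_n\}$ satisfies an irreducible CLT.
\end{enumerate}
\end{theorem}

In \cite{CCP25}, Part (b) is obtained for $d=2$ by a random construction, and for $\alpha=d/b$, $b=2,\dots,d-1$, by an explicit one. The remaining cases are their Question (Q2). Our examples are random in all cases.

Next, let $d=2$, $V_n=[n]^2$, $\beta\in(0,1]$ and $L:=\lfloor\beta n\rfloor\ge2$. For $a,b\in[n]$, choose arbitrary sets $R_b\subset[n]\times\{b\}$ and $C_a\subset\{a\}\times[n]$ of cardinality $L$, which we call \emph{lines}. Let $E_n$ consist of the ordered pairs of distinct points lying on a common line.

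\begin{theorem}\label{t:grid}
In this setting, every family of boxes satisfies
\begin{equation}\label{e:grid}
\delta(\cB)+3\big(1-S(\cB)\big)\ge\frac{2L}{n}-1 .
\end{equation}
If $\beta>\frac12$, then $\{Z_n\}$ satisfies an irreducible CLT.
\end{theorem}

Thus $S(\cB_n)\to1$ forces $\liminf_n\delta(\cB_n)\ge2\beta-1$. This is twice the lower bound stated in \cite[Theorem 7.1]{CCP25}.

\section{Irreducibility and spectra: proof of the main theorem}\label{s:spectral}

\subsection{Summing over small boxes}
All measures are nonnegative.

\begin{lemma}\label{l:sum}
Let $\alpha>1$, and let $\lambda,\nu$ be measures on $V$ such that $s(B)\le\lambda(B)+\nu(B)^\alpha$ for all $B\subset V$. Then every family of boxes satisfies
\[
S(\cB)\le\sum_i\lambda(B_i)+\delta(\cB)^{1-1/\alpha}\,\nu(V).
\]
\end{lemma}

\begin{proof}
With $\delta=\delta(\cB)$, we have $s(B_i)-\lambda(B_i)\le\min\{\delta,\nu(B_i)^\alpha\}\le\delta^{1-1/\alpha}\nu(B_i)$. Now sum over the disjoint sets $B_i$.
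\end{proof}

\subsection{Proof of Theorem~\ref{t:spectral}}
A hyperedge containing $u\neq v$ has $(d-2)!$ orderings that begin with $(u,v)$, so $\bbP(U_1=u,\,U_2=v)$ is proportional to $A(u,v)$. Hence the stochastic matrix $M:=D^{-1}A$ satisfies $\langle f,Mg\rangle=\bbE[f(U_1)g(U_2)]$, for the scalar product of $L^2(\pi)$. It is therefore self-adjoint, and it is similar to $I-\cL$. Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of $L^2(\pi)$ with $M\phi_j=(1-\mu_j)\phi_j$. Put
\[
\theta:=(1-\mu_k)^+,\qquad \Phi:=(\phi_1,\dots,\phi_{k-1}),\qquad \nu(B):=\int_B|\Phi|\,d\pi,
\]
where $|\cdot|$ is the Euclidean norm. By Cauchy--Schwarz, $\nu(V)^2\le\int|\Phi|^2\,d\pi=k-1$.

We have $1-\mu_j\le1$ for all $j$, and $1-\mu_j\le\theta$ for $j\ge k$. By Parseval's identity and the triangle inequality, every $B\subset V$ satisfies
\begin{align*}
s(B)\le\bbP(U_1,U_2\in B)&=\sum_j(1-\mu_j)\langle\one_B,\phi_j\rangle^2\\
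&\le\theta\,\pi(B)+\Big|\int_B\Phi\,d\pi\Big|^2\le\theta\,\pi(B)+\nu(B)^2 .
\end{align*}
Lemma~\ref{l:sum}, with $\lambda=\theta\pi$ and $\alpha=2$, gives \eqref{e:spectral}.

Finally, let $\mu_k^{(n)}\ge\varepsilon$ for all large $n$, with $0<\varepsilon\le1$. If $\delta(\cB_n)\to0$ and both $S(\cB_n)$ and $\rho(\cB_n)$ tend to $\rho_*$, then \eqref{e:spectral} yields $\rho_*\le(1-\varepsilon)\rho_*$. Hence $\rho_*=0$, and $\{Z_n\}$ is fully irreducible. \qed

\section{Irreducibility via combinatorial dimension}\label{s:dim}

\subsection{Proof of Theorem~\ref{t:dim}(a)}
By \eqref{e:dim}, for large $n$ we have $s_n(B)\le(c/c')\,(|B|/|V_n|)^\alpha$. Lemma~\ref{l:sum}, with $\lambda=0$ and $\nu(B)=(c/c')^{1/\alpha}|B|/|V_n|$, gives
\[
S(\cB)\le(c/c')^{1/\alpha}\,\delta(\cB)^{1-1/\alpha}.
\]
Hence $\delta(\cB_n)\to0$ implies $S(\cB_n)\to0$. \qed

\subsection{A criterion for normality}
The CLTs in Theorems~\ref{t:dim}(b) and~\ref{t:grid} rely, as in \cite{CCP25}, on the fourth moment theorem. We state its contraction form for $q_n\equiv1$. It plays no part in the proofs of irreducibility.

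\begin{theorem}[{\cite{NP05}; see also \cite[Proposition 1.6]{NPR10}}]\label{t:fourth}
Let $q_n\equiv1$. For $1\le r\le d-1$, let $Q_{n,r}$ be the number of quadruples $(a,a',x,y)$, with $a,a'\in V_n^r$ and $x,y\in V_n^{d-r}$, such that $(a,x)$, $(a,y)$, $(a',x)$ and $(a',y)$ all belong to $E_n$. If $Q_{n,r}=o(|E_n|^2)$ for each such $r$, then $\{Z_n\}$ satisfies a CLT.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:dim}(b)}
We use a symmetric version of the random sets of \cite{BK84,BPS95}, a route suggested in \cite{CCP25}. The dimension estimate is the usual one for that model, and the normality estimate is in the spirit of \cite[Theorem 1.7]{BJ04}.

Let $V_n=[n]$. Select each $d$-subset of $[n]$ independently with probability $p=n^{\alpha-d}$, and let $E_n$ consist of all orderings of the selected sets. By Chebyshev's inequality, $|E_n|\ge n^\alpha/2$ with probability tending to one.

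\smallskip\noindent\emph{Dimension.}
Let $K:=\max\{\rme^2,1/(d-\alpha)\}$. If $W\subset[n]$ has $t\ge1$ elements, the number $Y_W$ of selected sets inside $W$ is binomial, with mean at most $t^\alpha(t/n)^{d-\alpha}$. The Chernoff bound $\bbP(Y\ge y)\le(\rme\,\bbE[Y]/y)^y$, valid for $y>\bbE[Y]$, gives
\[
\bbP(Y_W\ge Kt^\alpha)\le\big(\rme^{-1}(t/n)^{d-\alpha}\big)^{Kt}\le\rme^{-Kt}(t/n)^t .
\]
There are at most $(\rme n/t)^t$ sets of size $t$, and $\sum_{t\ge1}\rme^{-(K-1)t}<\frac12$. So, with probability at least $\frac12$, we have $Y_W\le K|W|^\alpha$ for all $W$. Taking $W=A_1\cup\dots\cup A_d$ gives the first bound in \eqref{e:dim}, with $c=d!\,Kd^\alpha$.

\smallskip\noindent\emph{Normality.}
A quadruple counted by $Q_{n,r}$ is determined by $(a,x)$ and $(a',y)$, which are orderings of two selected sets $F$ and $F'$. The cases $F=F'$, and $F\ne F'$ with $F\cap F'\neq\emptyset$, contribute $O(n^dp)$ and $O(n^{2d-1}p^2)$ to $\bbE[Q_{n,r}]$. If $F$ and $F'$ are disjoint, the set underlying $(a,y)$ meets both, so it is a third selected set, and the contribution is $O(n^{2d}p^3)$. Therefore
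\[
\bbE[Q_{n,r}]=O\big(n^\alpha+n^{2\alpha-1}+n^{2\alpha}p\big)=o(n^{2\alpha}).
\]
By Markov's inequality, $\sum_rQ_{n,r}\le4\sum_r\bbE[Q_{n,r}]$ with probability at least $\frac34$.

\smallskip
For each large $n$, some realization has all three properties. The resulting sequence has combinatorial dimension $\alpha$, satisfies a CLT by Theorem~\ref{t:fourth}, and is irreducible by Part (a). \qed

\section{Irreducibility and sparsity: the construction for $d=2$}\label{s:grid}

\subsection{The estimate for one box}
Two distinct points lie on at most one common line, so $|E_n|=2nL(L-1)$. For $B\subset[n]^2$, put $r_b:=|B\cap R_b|/L$ and $c_a:=|B\cap C_a|/L$. Since $j(j-1)/(L(L-1))\le(j/L)^2$ for $0\le j\le L$,
\[
2n\,\pi(B)=\sum_br_b+\sum_ac_a,\qquad 2n\,s(B)\le\sum_br_b^2+\sum_ac_a^2 .
\]
Let $T:=(\bigcup_bR_b)\cap(\bigcup_aC_a)$, so that $|T|\ge2Ln-n^2$. We sum the inequality
\[
1\le r_bc_a+(1-r_b)+(1-c_a)
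\]
over $(a,b)\in B\cap T$. At most $Lr_b$ of these points have second coordinate $b$, and at most $Lc_a$ have first coordinate $a$. Hence
\begin{equation}\label{e:onebox}
\begin{split}
|B\cap T|&\le\Big(\sum_br_b\Big)\Big(\sum_ac_a\Big)+L\sum_br_b(1-r_b)+L\sum_ac_a(1-c_a)\\
&\le n^2\pi(B)^2+2Ln\,\big(\pi(B)-s(B)\big).
\end{split}
\end{equation}
Once again, $s(B)$ is bounded by an additive term plus the square of a measure. Here we sum the bound directly, which gives a better constant than Lemma~\ref{l:sum}.

\subsection{Proof of Theorem~\ref{t:grid}}
Adding singletons changes neither $S=S(\cB)$ nor $\delta=\delta(\cB)$, so we may assume that $\cB$ is a partition of $[n]^2$. The nonnegative numbers $\pi(B_i)-s(B_i)$ then add up to $1-S$, whence $\sum_i\pi(B_i)^2\le\max_i\pi(B_i)\le\delta+1-S$. Summing \eqref{e:onebox} over the boxes gives
\[
\frac{2L}n-1\le\frac{|T|}{n^2}\le\delta+\Big(1+\frac{2L}n\Big)(1-S)\le\delta+3(1-S).
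\]
This is \eqref{e:grid}, and it rules out reducibility when $\beta>\frac12$.

Finally, all degrees are at most $2n$, so the adjacency matrix $A$ has operator norm at most $2n$. As $|E_n|$ is of order $n^3$,
\[
Q_{n,1}=\operatorname{Tr}(A^4)\le4n^2\operatorname{Tr}(A^2)=4n^2|E_n|=o(|E_n|^2),
\]
and the CLT follows from Theorem~\ref{t:fourth}. \qed

\end{document}
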